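\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[$h$--slopes of L\'evy processes]{The $h$--slopes of a L\'evy process, at all levels simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Faggionato proved that, for fixed $h$, the $h$--slopes of a drifted Brownian motion form a stationary alternating marked point process. We prove this for every non monotone L\'evy process, together with a converse. Under a condition which excludes ties, we then determine the joint law over all $h$: the slope covering the origin is a Markov process in $h$, driven by two Poisson processes. For every non monotone strictly stable process we compute the probability that this slope is upward, the rate at which it changes direction, and the sharp asymptotics of the probability that it keeps its direction.
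\end{abstract}
\maketitle

\section{Introduction}
Let $X=(X_t)_{t\in\RR}$, $X_0=0$, be a L\'evy process which is \emph{non monotone}, i.e.\ neither $X$ nor $-X$ is a subordinator. We replace each jump time $t$ by two consecutive times $t-<t$, carrying the values $X_{t-}$ and $X_t$. On this split line the path is continuous and bounded closed intervals are compact, so extrema are attained. For $h>0$, a time $x$ is an \emph{$h$--minimum} if there are $y<x<z$ with
\[
X\ge X_x\text{ on }[y,x],\qquad X>X_x\text{ on }(x,z],\qquad X_y\wedge X_z\ge X_x+h .
\]
An \emph{$h$--maximum} is an $h$--minimum of $-X$. The strict inequality only serves to break ties, as in \cite{D}. The path between two consecutive $h$--extrema is an upward or downward \emph{$h$--slope}. We call $h$ the \emph{level} and write $G_h$ for the $h$--slope covering the origin.

\smallskip
At a fixed level, the law of the slopes was found by Neveu and Pitman \cite{NP} for Brownian motion, and by Faggionato \cite[Theorem 1]{Fa} in presence of a drift. Cheliotis \cite{C2} proved independence of the slopes for spectrally one--sided stable processes. His argument applies to oscillating L\'evy processes for which $0$ is regular for both half--lines, and extensions of this kind are also indicated in \cite{Fa}. Devulder \cite{D} treated centered random walks with bounded steps. Theorem \ref{one} removes all regularity and recurrence assumptions, and shows that the resulting structure characterizes L\'evy processes among nowhere monotone processes.

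\smallskip
Our main result, Theorem \ref{all}, gives the law of the slopes at all levels jointly. It holds for all L\'evy processes of unbounded variation, and for all those whose L\'evy measure is infinite and atomless. The closest rigorous result we know is \cite{C1}, which follows the height of $G_h$ and counts its changes of direction for Brownian motion without drift. We use neither scaling nor the exponential law of the heights, on which that work relies.

\smallskip
The idea of letting $h$ grow and merging slopes three at a time comes from the Renormalization Group (RG) analysis of Le Doussal, Monthus and Fisher \cite{DFM}. See \cite{M} for a recent extension to diffusions and nearest neighbor walks. In Section \ref{rg} we show that the RG equations are exact in our setting. In linear form they are, up to normalization, a system due to Fourati \cite{Fo}, which we do not claim as new. We then obtain an identity for the levels at which $G_h$ changes direction, and invert it for drifted Brownian motion.

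\smallskip
In Section \ref{stable} (see Theorem \ref{stab}) we treat strictly stable processes, with index $\alpha$ and $\rho=\PP(X_1>0)$. For instance, the number of changes of direction of $G_h$ for $h\in[1,x]$ is a.s.\ asymptotic to
\[
\frac{2\,\mathrm B(\alpha,\alpha)}{\mathrm B(\alpha\rho,\alpha(1-\rho))^2}\,\log x ,
\]
where $\mathrm B$ is the Beta function. We also find the persistence asymptotics of the direction and the probability that $G_h$ is upward. To our knowledge, the rate and the persistence asymptotics were known only for $\alpha=2$ \cite{DFM,C1}, and the last probability only for symmetric or spectrally one--sided processes \cite{C2}.

\smallskip
These quantities matter for the diffusion in the potential $X$. At time $e^h$ it is localized near the lower end of $G_h$ (see \cite{C1,C2}), so the direction of $G_h$ tells on which side of the origin it is found.

\section{Statistics of $h$--slopes of L\'evy processes}
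For $x\le y$ on the split line, $X[x,y]$ is the piece of path between $x$ and $y$, translated so as to start from $0$ at time $0$. A finite path $w$ has a length $\ell(w)$ and a height $H(w)$, the absolute value of its total increment. A single jump is a path of length zero. Paths are measurably identified with their length and their trajectory, kept constant after the end. We write $ww'$ for concatenation, and $\check w$ for the path having the increments of $w$ in the opposite order. Thus $\check w$ is upward if $w$ is.

\subsection{The building blocks}
Fix $h>0$ and define, on the split line,
\[
\tau=\min\Bigl\{t\ge0: X_t-\min_{[0,t]}X\ge h\Bigr\},\qquad
\sigma=\max\Bigl\{t\in[0,\tau]: X_t=\min_{[0,\tau]}X\Bigr\}.
\]
Let $\tau',\sigma'$ be the same times for $-X$. The next lemma is a version of the splitting at the minimum of \cite{GP,NP}. A proof covering all cases at once is given in Section \ref{proofs}.

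\begin{lemma}\label{split}
Almost surely $\tau$ is not of the form $t-$. Moreover $0<\EE\tau<\infty$, and the paths $X[0,\sigma]$ and $X[\sigma,\tau]$ are independent.
\end{lemma}

A \emph{drop} of $w$ is a difference $w_s-w_t$ with $s<t$. We call $w$ an \emph{$r$--rise} if it is minimal only at its start, is maximal at its end, has height at least $r$, and has no drop of size $\ge r$. An \emph{$r$--fall} is the opposite of an $r$--rise.

\begin{lemma}\label{det}
{\rm(i)} No $r$--extremum lies in the interior of an $r$--rise.

{\rm(ii)} Let $\eta',\eta$ be $s$--rises of height $>s$, and let $\kappa$ be a downward path of height $s$ which stays between its end values. Then $\eta'\kappa\eta$ has height $H=H(\eta')+H(\eta)-s$ and is an $r$--rise for all $r\in(s,H]$.

The same holds with directions exchanged.
\end{lemma}
\begin{proof}
(i) For an interior $r$--minimum $x$, the time $y$ in the definition comes after the start of the rise, since the start is lower than $X_x$. For an interior $r$--maximum $x$, the time $z$ comes before the end, since the end is not lower than $X_x$. In both cases the rise would contain a drop $\ge r$.

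(ii) The minimum over $\kappa\eta$ is $H(\eta')-s>0$, and the maximum over $\eta'\kappa$ is $H(\eta')<H$. This locates the extrema and bounds all drops by $s$.
\end{proof}

\subsection{The laws $P^h_\pm$ and the stationary alternating process}
Let $\tilde X$ be an independent copy of $X$. Let $P_+^h$ be the law of $X[\sigma,\tau]\,\tilde X[0,\tilde\sigma']$, and $P^h_-$ the law of $X[\sigma',\tau']\,\tilde X[0,\tilde\sigma]$. We write $\ell_\pm$ and $h+\zeta_\pm$ for the length and height under $P^h_\pm$, and set
\[
L_h=\EE\ell_++\EE\ell_-=\EE\tau+\EE\tau'\in(0,\infty).
\]
Under $\EE_\pm$, let $(\gamma_i)_{i\in\ZZ}$ be independent paths, with law $P^h_\pm$ for even $i$ and $P^h_\mp$ for odd $i$. Consider points $(x_i)_{i\in\ZZ}$, $x_0\le0<x_1$, with marks $\gamma_i$ such that $x_{i+1}-x_i=\ell(\gamma_i)$. They form the \emph{stationary alternating marked point process with mark laws $P^h_\pm$} if, for all measurable $\Phi\ge0$,
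\begin{equation}\label{palm}
\EE\,\Phi\bigl(-x_0,(\gamma_i)_i\bigr)=\frac1{L_h}\sum_\pm\EE_\pm\int_0^{\ell(\gamma_0)}\Phi\bigl(s,(\gamma_i)_i\bigr)\,ds .
\end{equation}
This is the Palm inversion formula \cite{DVJ}. The central mark is biased by its length, and is upward with probability $\EE\ell_+/L_h$. Given $(x_0,\gamma_0)$, the other marks are independent with alternating laws.

\subsection{The statistics at one level}
\begin{theo}\label{one}
{\rm(i)} For every non monotone L\'evy process and every $h>0$, the $h$--extrema, marked by the $h$--slopes starting there, form the stationary alternating marked point process with mark laws $P^h_\pm$.

{\rm(ii)} Conversely, let $Z$ be a c\`adl\`ag process on $\RR$, with $Z_0=0$, which a.s.\ is monotone on no interval. Suppose that, along a sequence $h\downarrow0$, its $h$--slopes form a stationary alternating marked point process with some mark laws. Then $Z$ is a L\'evy process.
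\end{theo}

A monotone process has no $h$--extrema, so the assumption in (i) is necessary.

\begin{proof}
(i) As in \cite{NP,Fa}, put $(\sigma_0,\tau_0)=(\sigma,\tau)$. For odd $n$, let $(\sigma_n,\tau_n)$ be the times $(\sigma',\tau')$ of the path after $\tau_{n-1}$; for even $n$, use the times $(\sigma,\tau)$. By Lemma \ref{split} and the strong Markov property, the paths $X[\sigma_n,\sigma_{n+1}]$, $n\ge0$, are independent with laws $P^h_+,P^h_-,\dots$

For even $n$ this path is an $h$--rise. Indeed,
\[
X_{\sigma_n}<X<X_{\sigma_n}+h\le X_{\tau_n}\quad\text{on }(\sigma_n,\tau_n),
\]
while $X[\tau_n,\sigma_{n+1}]$ is maximal at its end and has no drop $\ge h$. For odd $n$ it is an $h$--fall. Hence $\sigma_1,\sigma_2,\dots$ are $h$--extrema, and by Lemma \ref{det} there are no others after $\sigma_0$. Starting the construction at negative integers shows that the $h$--extrema alternate, are locally finite, and are unbounded in both directions.

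It suffices to prove \eqref{palm} for bounded $\Phi$ depending on finitely many slopes. Let $\Phi_t$ be its value when the origin is moved to $t$. By stationarity of the increments, $\EE\Phi_0=\EE\, T^{-1}\int_0^T\Phi_t\,dt$. For large $n$ of a given parity, the variables $\int_{\sigma_n}^{\sigma_{n+1}}\Phi_t\,dt$ form a stationary, finitely dependent, integrable sequence with mean $\EE_\pm\int_0^{\ell(\gamma_0)}\Phi\,ds$. Since $\sigma_{2n}/n\to L_h$, the time average converges a.s.\ to the right side of \eqref{palm}. Bounded convergence concludes the proof.

(ii) The law \eqref{palm} is invariant under shifts of the origin, so $Z$ has stationary increments. Let $d_h$ be the first $h$--minimum after $0$. By \eqref{palm}, $Z[d_h,\infty)$ is independent of $(Z_t)_{t\le0}$.

Given $\varepsilon>0$, the path has a negative increment inside $(0,\varepsilon/2)$ and a positive one inside $(\varepsilon/2,\varepsilon)$. So its minimum over some $[y,z]\subset(0,\varepsilon)$ is smaller than $Z_y\wedge Z_z$, and the last minimizer is an $h$--minimum for all small $h$. Thus $d_h\to0$. By right continuity, $(Z_t)_{t\ge0}$ is independent of $(Z_t)_{t\le0}$. By stationarity the same holds for the increments on the two sides of any time.
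\end{proof}

\subsection{The statistics at all levels}
In this subsection and in Section \ref{rg} we also assume
\begin{equation}\tag{C}
X\text{ has unbounded variation, or its L\'evy measure is infinite and atomless.}
\end{equation}
Let $Q^h_\pm$ be the law of an infinite concatenation of independent slopes with laws $P^h_\pm,P^h_\mp,P^h_\pm,\dots$ The \emph{depth} $D(w)\in[h,\infty]$ of such a path is the supremum of $|w|$ before $w$ first returns to or crosses $0$. Since $X$ is unbounded, $D=\infty$ if this never happens. If $D<\infty$, let $\kappa(w)$ be the initial piece of $w$ ending where the depth is attained.

\begin{lemma}\label{depth}
{\rm(i)} For each $r\ge0$, a.s.\ no two distinct points of local extremum of $X$ have values at distance $r$. The laws $P^h_\pm$ are invariant under $w\mapsto\check w$, and $\zeta_\pm>0$ a.s.

{\rm(ii)} There are atomless Radon measures $A_\pm$ on $(0,\infty)$ such that, for $h\le r$,
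\begin{equation}\label{cons}
Q^h_\pm(D\ge r)=e^{-A_\pm[h,r)},\qquad Q^h_\pm(\,\cdot\mid D\ge r)=Q^r_\pm,\qquad
\frac{L_r}{L_h}=e^{(A_++A_-)[h,r)} .
\end{equation}

{\rm(iii)} Under $Q^h_\mp$, on $\{D<\infty\}$, write $w=\kappa w'$ with $\kappa=\kappa(w)$. Given $\kappa$, the path $w'$ has law $Q^D_\pm$.
\end{lemma}

The proof is postponed to Section \ref{proofs}. Let $K^r_\pm$ be the law of $\kappa(w)$ under $Q^h_\pm$ given $D=r$. By \eqref{cons} it can be chosen independent of $h$. Define
\[
\nu_\pm(dr,d\kappa,d\eta)=A_\mp(dr)\,K^r_\mp(d\kappa)\,P^r_\pm(d\eta).
\]
We regard the position of the origin in $G_r$ as part of $G_r$.

\begin{theo}\label{all}
Assume {\rm(C)}. Then $(G_r)_{r>0}$ is a left continuous Markov jump process, with finitely many jumps on compact subsets of $(0,\infty)$ and with marginals given by \eqref{palm}. Given $G_h$, of direction $\pm$, it evolves as follows. Take two independent Poisson processes with intensity $\nu_\pm$, restricted to levels $r>h$.
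\begin{itemize}
\item[(a)] \emph{Growth.} At a point $(r,\kappa,\eta)$ of the first process, $G$ becomes $G\kappa\eta$. At a point of the second, $G$ becomes $\check\eta\check\kappa G$.
\item[(b)] \emph{Reversal.} Growth continues up to the first level $R\le\infty$ with $H(G_R)=R$. If $R<\infty$, then $G$ becomes $\check\eta'G\eta$, where, given the past, $\eta'$ and $\eta$ are independent with law $P^R_\mp$. The procedure then restarts from level $R$ with direction $\mp$.
\end{itemize}
As $r\to\infty$, $G_r$ exhausts the path $X$. Hence these rules determine the joint law of all slopes at all levels.
\end{theo}

\begin{proof}
We first decompose a path $W_0$ of law $Q^h_-$. Let $r_1=D(W_0)$. If $r_1<\infty$, Lemma \ref{depth}(iii) gives $W_0=\kappa_1\eta_1W_1$. Given $r_1$, the three pieces are independent with laws $K_-^{r_1}$, $P_+^{r_1}$, $Q_-^{r_1}$. Iterate with $r_{j+1}=D(W_j)$, as long as this is finite. By \eqref{cons}, the triples $(r_j,\kappa_j,\eta_j)$ form a Poisson process with intensity $\nu_+$ on the levels $r>h$. Given its first $j$ points, $W_j$ has law $Q^{r_j}_-$.

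Now condition on $G_h$, say upward. This also fixes $G_s$ for $s<h$, since the $s$--extrema inside an $h$--slope are determined by that slope. By Theorem \ref{one} and Lemma \ref{depth}(i), the whole path is $\check W_0'G_hW_0$, with $W_0,W'_0$ independent of law $Q_-^h$. These give the two Poisson processes. Let $F_r$ be obtained from $G_h$ by applying rule (a) to all points of level $<r$, and let
\[
R=\inf\{r\ge h:H(F_r)\le r\}.
\]
The function $H(F_r)$ is a nondecreasing, left continuous step function, so $H(F_R)=R$ if $R<\infty$.

For $r\le R$, induction with Lemma \ref{det}(ii) shows that $F_r$ is an $r$--rise. The two unused parts of $W_0,W'_0$ have depth $\ge r$, so the ends of $F_r$ are $r$--extrema. By Lemma \ref{det}(i), $G_r=F_r$. This proves (a).

Fix $i,j\ge0$ and condition on the first $i$ points of $W_0'$ and the first $j$ points of $W_0$. Let $y$ be the height obtained by attaching them to $G_h$. Consider the event that $R<\infty$ and exactly these points have level $<R$. It is the intersection of an event determined by these points with $\{D(W_i')\ge y,\ D(W_j)\ge y\}$, and on it $R=y$. By \eqref{cons}, given the history up to $R$, the two unused parts are therefore independent with law $Q^R_-$.

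So they begin with independent $R$--falls $\eta',\eta$ of law $P^R_-$ and height $>R$, followed by independent paths of law $Q_+^R$ and depth $>R$. By Lemma \ref{det}, $G_r=\check\eta'F_R\eta$ for $r$ slightly larger than $R$. We are back in the initial situation with directions exchanged, which proves (b).

Each jump at a level in $[h,r)$ uses up at least one of the finitely many $h$--slopes contained in $G_r$, so the jumps do not accumulate. Finally, the sets of $r$--extrema decrease in $r$ and have intensity $2/L_r\to0$. Hence a.s.\ they eventually miss any compact interval.
\end{proof}

\section{Comparison with the RG approach}\label{rg}
Fix $\lambda,q\ge0$. With the times $\sigma,\tau,\sigma'$ taken at level $h$, set
\[
\frac1{u_+(h)}=\EE e^{-\lambda X_{\sigma'}-q\sigma'},\qquad
v_+(h)=\EE e^{-\lambda(X_\tau-X_\sigma-h)-q(\tau-\sigma)},
\]
and define $u_-,v_-$ in the same way from $-X$. Then
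\[
f_\pm(h):=\EE e^{-\lambda\zeta_\pm-q\ell_\pm}=v_\pm(h)/u_\pm(h).
\]
Put $k_\pm(r)=\int e^{-q\ell}\,dK^r_\pm$. The following system is that of \cite{Fo}, in our normalization. We derive it because the martingale in the proof is needed afterwards.

\begin{prop}\label{flow}
As measures in the level $h$,
\begin{equation}\label{lin}
du_\pm=(u_\pm-k_\mp v_\pm)\,dA_\mp,\qquad dv_\pm=\lambda v_\pm\,dh+(v_\pm-k_\pm u_\pm)\,dA_\pm .
\end{equation}
\end{prop}

Consequently
\[
df_\pm=\lambda f_\pm\,dh+(f_\pm-k_\pm)\,dA_\pm+(k_\mp f_\pm^2-f_\pm)\,dA_\mp .
\]
This is the Laplace transform of the RG equation of \cite{DFM}, with $A_\pm$ as decimation rates.

\begin{proof}
For a finite path with total increment $y\ge0$ put $e(w)=e^{-\lambda y-q\ell(w)}$. Given $r$, a point $(r,\kappa,\eta)$ of a Poisson process with intensity $\nu_+$ satisfies $\EE\, e(\kappa\eta)=k_-(r)f_+(r)$.

By the proof of Theorem \ref{one}, $X[\sigma',\infty)$ has law $Q^h_-$ and is independent of $X[0,\sigma']$. Attach to $X[0,\sigma']$ the pieces $\kappa_j\eta_j$ of $X[\sigma',\infty)$ with $r_j<r$. The result is maximal at its end, has no drop $\ge r$, and is followed by a path of depth $\ge r$. So it ends at the time $\sigma'$ of level $r$. The exponential formula gives
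\[
\frac{u_+(h)}{u_+(r)}=\EE\prod_{r_j<r}e(\kappa_j\eta_j)=\exp\Bigl\{-\int_h^r(1-k_-f_+)\,dA_-\Bigr\}.
\]
This is the first equation. It also shows that
\begin{equation}\label{mart}
u_+(r)\prod_{r_j<r}e(\kappa_j\eta_j),\quad r\ge h,\qquad\text{is a martingale, bounded on compact intervals.}
\end{equation}

Next let $w=\gamma W_0$ have law $Q^h_+$, with first slope $\gamma$. Let $F_r$ be $\gamma$ followed by the pieces of $W_0$ of level $<r$, and let $R$ be the first level with $H(F_R)=R$. As in the proof of Theorem \ref{all}, $F_r$ is the first $r$--slope of $w$ for $r\le R$, and $R$ is a.s.\ not one of the $r_j$. If $R<\infty$, then $F_R$ is followed by a path of depth $\ge H(F_R)$. Hence $D(w)=R$ and $\kappa(w)=F_R$. Optional stopping of $u_+(r)e(F_r)$ and \eqref{cons} give
\[
e^{-\lambda h}v_+(h)=e^{-A_+[h,r)-\lambda r}v_+(r)+\int_h^re^{-A_+[h,s)-\lambda s}k_+(s)u_+(s)\,A_+(ds).
\]
This is the integrated form of the second equation. The other sign follows by considering $-X$.
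\end{proof}

From now on $q=0$, so that $k_\pm=1$.

\begin{coro}\label{rev}
The successive reversal levels, together with the new directions, form a Markov chain. If a reversal at level $h$ produces the direction $\pm$, the next reversal level $R$ satisfies
\begin{equation}\label{revid}
\EE\bigl[e^{-\lambda R}u_\pm(R)^2;\,R<\infty\bigr]=e^{-\lambda h}v_\pm(h)^2
\end{equation}
whenever $e^{-\lambda r}u_\pm(r)^2\to0$ as $r\to\infty$. This holds for all large $\lambda$.
\end{coro}
\begin{proof}
After the reversal the height is $h+\zeta_\pm+\zeta'_\pm$, with two independent copies of $\zeta_\pm$ at level $h$. This gives the Markov property. Let $H_r$ be the height when rule (a) is applied indefinitely. By \eqref{mart}, $e^{-\lambda H_r}u_\pm(r)^2$ is a martingale, with mean $e^{-\lambda h}v_\pm(h)^2$. Stop it at $R\wedge r$ and let $r\to\infty$, using $H_R=R$ and $H_r>r$ on $\{R>r\}$.

For the last claim, choose $c$ such that $X$ passes below $-1$ before exceeding $c$ with probability $p>0$. The strong Markov property gives $1/u_+(r)\ge e^{-\lambda c}p^{r+1}$, and similarly for $u_-$.
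\end{proof}

For the process of \cite{Fa} the identity can be inverted.

\begin{coro}
Let $X$ be the standard Brownian motion with drift $-\mu\neq0$, and put $m_\pm(r)=e^{\mp\mu r}\sinh(\mu r)/\mu$. The level $R$ of Corollary \ref{rev} has on $(h,\infty)$ the possibly defective density
\[
\frac{m_\mp(h)\,\varphi(r)}{m_\mp(r)\,m_\pm(r)^2},\qquad\text{where}\quad
\varphi''=\frac{\mu^2\varphi}{\sinh^2(\mu r)},\quad\varphi(h)=0,\quad\varphi'(h)=1 .
\]
\end{coro}
\begin{proof}
By continuity of the paths $v_\pm=1$. By \cite[Proposition 1]{Fa}, $\zeta_\pm$ is exponential with mean $m_\pm$, so $u_\pm=1+\lambda m_\pm$. Let $p$ be the law of $R$ on $[h,\infty)$. Inverting \eqref{revid} gives
\[
p+2(m_\pm p)'+(m_\pm^2p)''=\delta_h
\]
in the sense of distributions. Substitute $m_\pm^2p=\varphi\, m_\mp(h)/m_\mp$ and use $1/m_\pm=m_\mp'/m_\mp=\mu\coth(\mu r)\pm\mu$. The equation becomes $\varphi''+(1/m_\pm)'\varphi=\delta_h$, with $\varphi=0$ below $h$.
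\end{proof}

As $\mu\to0$ one recovers the density found in \cite{C1}.

\section{Proof of Lemmas \ref{split} and \ref{depth}}\label{proofs}

\subsection{Proof of Lemma \ref{split}}
Since $-X$ is not a subordinator, $\PP(X_T\ge h)>0$ for some $T$. Hence $\tau$ has a geometric tail. By right continuity $\tau>0$.

Put $Y_t=X_t-\min_{[0,t]}X$. After any stopping time, the first entrance of $Y$ into a closed set is a.s.\ not of the form $t-$. Indeed, on that event the entrance times into the $1/n$--neighborhoods of the set increase to the jump time $t$ and are all smaller than $t$. Quasi--left continuity \cite[Chapter I]{B} excludes this. In particular $\tau$ is not of the form $t-$.

Fix $\varepsilon>0$ and $T_0=0$. Define
\begin{align*}
S_k&=(T_{k-1}+\varepsilon)\wedge\inf\{t>T_{k-1}:|X_t-X_{T_{k-1}}|>\varepsilon\},\\
T_k&=\inf\{t\ge S_k:Y_t=0\}.
\end{align*}
Let $N$ be the first $k$ with $T_k\ge\tau$. It is finite, since the variables $S_k-T_{k-1}$ are positive and i.i.d. As $Y_{T_k}=0$, the cycles $X[T_{k-1},T_k\wedge\tau]$, $k\le N$, form an i.i.d.\ sequence stopped at the first cycle in which $Y$ reaches $h$. In such a sequence the last term is independent of the list of the preceding ones. Thus $X[0,T_{N-1}]$ and $X[T_{N-1},\tau]$ are independent.

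On the split line $Y$ has no zero in $[S_N,\tau]$, so $T_{N-1}\le\sigma<S_N$. The path $X[T_{N-1},\sigma]$ therefore has length and supremum norm at most $\varepsilon$. As $\varepsilon\downarrow0$, the two independent paths converge to $X[0,\sigma]$ and $X[\sigma,\tau]$, in length and at almost every time. Independence passes to the limit.\qed

\subsection{Proof of Lemma \ref{depth}}
(i) A local extremum is meant here with respect to an open interval of real times. Every $h$--extremum is one. Under (C) the law of $X_t$, $t>0$, is atomless \cite[Theorem 27.4]{S}.

Two local extrema at different real times are extrema over two disjoint compact intervals with rational ends. The difference of the extrema over two such intervals contains the increment over the gap as an independent summand, so it is atomless.

Two local extrema $t-$ and $t$ differ by a jump. If the L\'evy measure is atomless, no jump has size $r$. If $X$ has unbounded variation, it enters both open half--lines immediately \cite[Theorem 47.1]{S}, so no jump time $t$ is a local extremum.

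Taking $r=h$ gives $\zeta_\pm>0$. Taking $r=0$ shows that ties do not occur in the definition of $h$--extrema, which is therefore symmetric in time. The process $t\mapsto-X_{(-t)-}$ has the law of $X$, and its slopes are the $\check\gamma_{-i}$. This gives the invariance of $P^h_\pm$.

(ii) By \eqref{palm}, the $h$--maxima have intensity $1/L_h$. Under their Palm distribution, the reversed path on the left and the path on the right have joint law $Q^h_+\otimes Q^h_-$. An $h$--maximum is an $r$--maximum exactly when both paths have depth $\ge r$. Therefore
\[
L_r^{-1}\,Q^r_+\otimes Q^r_-=L_h^{-1}\,Q^h_+(\,\cdot\,;D\ge r)\otimes Q^h_-(\,\cdot\,;D\ge r).
\]
It follows that $Q^h_\pm(D\ge r)>0$ and that $Q^r_\pm$ is the conditioned law. In particular these probabilities are multiplicative over adjacent intervals of levels. A finite depth is a distance between the values at two local extrema, so by (i) they are continuous in $r$. This proves \eqref{cons}.

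(iii) We treat $Q^h_-$. Fix $h\le r<r'$ and put $\delta=A_+[r,r')$. Under $Q^r_-$ write $w=\gamma w''$, with $\gamma$ and $w''$ independent of laws $P^r_-$ and $Q^r_+$. Let
\[
E=\{H(\gamma)<r'\},\qquad E'=E\cap\{D(w'')\ge r'\}.
\]
Then $E'\subset\{D(w)<r'\}\subset E$, and on $E'$ we have $\kappa=\gamma$ and $w'=w''$. Hence $Q^r_-(E'\mid D<r')\ge e^{-\delta}$. Given $E'$ and $\kappa$, the path $w'$ has law $Q_+^{r'}$, which is within total variation distance $\delta$ of $Q^s_+$ for all $s\in[r,r']$. So, for $0\le\Phi\le1$,
\[
\Bigl|\int_{\{D<r'\}}\Bigl(\Phi(\kappa,w')-\int\Phi(\kappa,\cdot)\,dQ_+^{D}\Bigr)dQ^r_-\Bigr|\le2\delta\;Q_-^r(D<r').
\]
Multiply by $Q^h_-(D\ge r)$, and sum over the intervals $[r,r')$ of a partition of $[h,c)$. By \eqref{cons}, the same integral over $\{D<c\}$ with respect to $Q^h_-$ is at most $2\max\delta$ in absolute value. As $A_+$ is atomless, this tends to $0$ with the mesh. Finally let $c\to\infty$.\qed

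\section{The slope covering the origin for stable processes}\label{stable}
Let $X$ be strictly stable, with index $\alpha\in(0,2]$ and $\rho=\PP(X_1>0)\in(0,1)$. Condition (C) holds. Put
\[
a=\alpha(1-\rho),\qquad b=\alpha\rho,\qquad\text{so that }a,b\in(0,1].
\]
Let $O,O'$ be independent with density proportional to $y^{-b}(1+y)^{-a-1}$ on $(0,\infty)$. If $b=1$, let $O=O'=0$. For $\Re\theta<\alpha$ define $M(\theta)=\EE(1+O+O')^\theta$ and
\begin{equation}\label{Delta}
\Delta(\theta)=\Bigl(1-\frac\theta a\Bigr)M(\theta)-\frac{\theta(\alpha-\theta)}{2a^2}\bigl(M(\theta)+M(\theta-1)\bigr).
\end{equation}
Since $\Delta(0)=1$ and $\Delta(a)<0$, the function $\Delta$ has a smallest positive zero $\theta_+\in(0,a)$. The following lemma is proved in Section \ref{last}.

\begin{lemma}\label{zero}
The zero $\theta_+$ is simple, and it is the only zero of $\Delta$ with real part $\theta_+$.
\end{lemma}

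Below, binomial coefficients are defined through the Gamma function. The statements for the downward direction follow by replacing $\rho$ with $1-\rho$.

\begin{theo}\label{stab}
{\rm(i)} The logarithms of the reversal levels form an alternating renewal process. The ratio $R_+$ between the last and the first level of an upward period satisfies
\[
\EE R_+^\theta=M(\theta)/\Delta(\theta),\qquad\Re\theta<\theta_+ .
\]

{\rm(ii)} The number of reversals in $[1,x]$, divided by $\log x$, converges a.s.\ to $2\,\mathrm B(\alpha,\alpha)/\mathrm B(a,b)^2$.

{\rm(iii)} For every $h>0$,
\[
\PP(G_h\text{ is upward})=\binom{2\alpha}{\alpha}^{-1}\Biggl[\rho^2(3-2\rho)\binom\alpha a^2+\sum_{k\ge1}\binom\alpha{a+k}^2\Biggr].
\]

{\rm(iv)} As $x\to\infty$,
\[
\PP\bigl(G_h\text{ is upward for all }h\in[1,x]\bigr)\sim
\frac{\mathrm B(\alpha,\alpha)}{\mathrm B(a,b)^2}\,\frac{M(\theta_+)}{\theta_+^2\,|\Delta'(\theta_+)|}\;x^{-\theta_+}.
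\]
\end{theo}

\begin{rem}\rm
For the symmetric Cauchy process the rate in (ii) is $2/\pi^2$. Without positive jumps $b=1$ and $M=1$, so
\[
\theta_+=\tfrac12\bigl(2\alpha-1-\sqrt{4\alpha-3}\bigr),
\]
while (iii) reduces to the value $\Gamma(\alpha)^2/\Gamma(2\alpha-1)$ of \cite{C2}. For $\alpha=2$ we recover from (ii) and (iv) the rate $1/3$, the exponent $(3-\sqrt5)/2$ and, adding the two directions, the constant $1/2+7\sqrt5/30$ of \cite{C1}.
\end{rem}

\begin{proof}
\emph{Step 1: the functions $u_+$ and $v_+$.} This step recovers known formulas, see \cite{K,Fo}. The inverse local time at the infimum is a stable subordinator of index $1-\rho$ \cite[Lemma VIII.1]{B}. By scaling, the excursions above the infimum which reach height $h$ have It\^o measure proportional to $h^{-a}$. Now $Q^h_+(D\ge r)$ is the probability that the first excursion reaching $h$ also reaches $r$. Hence $A_+(dr)=a\,dr/r$, and similarly $A_-(dr)=b\,dr/r$.

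By scaling $u_+(h)=u(\lambda h)$ and $v_+(h)=v(\lambda h)$, and \eqref{lin} reads
\begin{equation}\label{ode}
su'=b(u-v),\qquad sv'=sv+a(v-u).
\end{equation}
Eliminating $u$ gives Kummer's equation $sv''+(1-\alpha-s)v'-(1-b)v=0$. Its solutions bounded at infinity are the multiples of $\int_0^\infty e^{-sy}y^{-b}(1+y)^{-a-1}dy$, or the constants if $b=1$. Since $v\le1=v(0)$,
\begin{equation}\label{uv}
v(s)=\EE e^{-sO},\qquad u(s)=\EE\Bigl[\Bigl(1+\frac{s(1+O)}a\Bigr)e^{-sO}\Bigr].
\end{equation}
In particular $u(s)\le C(1+s)$.

\smallskip
\emph{Step 2: passage levels.} For $y\ge1$ and $\Re\theta<\alpha$ put $S=y+O+O'$ and
\[
g_\theta(y)=\EE\Bigl[S^\theta-\frac\theta a(2+O+O')S^{\theta-1}+\frac{\theta(\theta-1)}{a^2}(1+O)(1+O')S^{\theta-2}\Bigr].
\]
This function is analytic in $\theta$ and smooth in $y$. Locally uniformly in $\theta$ we have $|g_\theta(y)|\le Cy^{\Re\theta\vee0}$, and $g_\theta(y)/y^\theta\to1$ as $y\to\infty$. By \eqref{uv},
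\begin{equation}\label{mellin}
\Gamma(-\theta)\,g_\theta(y)=\int_0^\infty s^{-\theta-1}e^{-sy}u(s)^2\,ds,\qquad\Re\theta<0 .
\end{equation}

We claim that $g_\theta(1)=\Delta(\theta)$. For $\Re\theta<0$ let $I_{uu},I_{uv},I_{vv}$ be the integrals of $u^2,uv,v^2$ against $s^{-\theta-1}e^{-s}ds$. Integration by parts and \eqref{ode} give
\begin{align*}
\theta I_{vv}(\theta)&=I_{vv}(\theta-1)+2a\bigl(I_{vv}(\theta)-I_{uv}(\theta)\bigr),\\
\theta I_{uv}(\theta)&=\alpha I_{uv}(\theta)-bI_{vv}(\theta)-aI_{uu}(\theta).
\end{align*}
Inserting $I_{vv}(\theta)=\Gamma(-\theta)M(\theta)$ yields $I_{uu}(\theta)=\Gamma(-\theta)\Delta(\theta)$, which proves the claim.

Apply rule (a) indefinitely to an upward slope having height $y$ at level $1$, and call $H_r$ its height. For $1\le y_0<y$ let $R=R(y,y_0)$ be the first level with $H_r=y_0r$. In the time $\log r$, the process $H_r/r$ is of Ornstein--Uhlenbeck type with one--sided jumps, and we use the martingale method known for such processes \cite{H}. As in Corollary \ref{rev}, for all $\lambda>0$,
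\[
\EE\bigl[e^{-\lambda y_0R}u(\lambda R)^2;\,R<\infty\bigr]=e^{-\lambda y}u(\lambda)^2 .
\]
Letting $\lambda\downarrow0$ shows that $R<\infty$ a.s. Now integrate this identity, and \eqref{revid} with $h=1$, against $\lambda^{-\theta-1}d\lambda$. For $\Re\theta<0$ we get
\begin{equation}\label{pass}
g_\theta(y_0)\,\EE R(y,y_0)^\theta=g_\theta(y),\qquad\Delta(\theta)\,\EE R_+^\theta=M(\theta).
\end{equation}
By Landau's theorem \cite[Chapter II]{W}, the Laplace transform of a positive measure is singular at its abscissa of convergence. Since $\Delta\ne0$ on $[0,\theta_+)$, the variables $R_+$ and $R(y,1)\ge R(y,y_0)$ have finite moments of all orders $<\theta_+$. So \eqref{pass} extends to $\Re\theta<\theta_+$, where $\Delta$ cannot vanish because $g_\theta(y)\neq0$ for large $y$. Together with Corollary \ref{rev} and scaling, this proves (i).

\smallskip
\emph{Step 3: proof of {\rm(ii)} and {\rm(iii)}.} Let $R_-$ be the ratio for a downward period, and $t_\pm=\EE\log R_\pm$. Differentiating (i) at $\theta=0$,
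\[
t_+=\frac1a+\frac{\alpha\,(1+M(-1))}{2a^2}.
\]
Put $\beta_k=\binom\alpha{a+k}$, $k\in\ZZ$. The variables $V=1/(1+O)$ and $V'=1/(1+O')$ have law Beta$(\alpha,1-b)$, degenerate at $1$ if $b=1$. Since $(1+O+O')^{-1}=VV'/(1-(1-V)(1-V'))$,
\[
M(-1)=\sum_{k\ge1}\bigl(\EE\, V(1-V)^{k-1}\bigr)^2=\sum_{k\ge1}\Bigl(\frac{\alpha\,(1-b)_{k-1}}{(1+a)_k}\Bigr)^2=\frac{\alpha^2}{b^2}\sum_{k\ge1}\frac{\beta_k^2}{\beta_0^2},
\]
where $(\cdot)_k$ is the rising factorial. Therefore
\[
t_+=\frac{\alpha^3}{2a^2b^2\beta_0^2}\Bigl[\rho^2(3-2\rho)\beta_0^2+\sum_{k\ge1}\beta_k^2\Bigr].
\]
Replacing $\rho$ by $1-\rho$ turns $\beta_k$ into $\beta_{-k}$, and $\rho^2(3-2\rho)$ into $1-\rho^2(3-2\rho)$. Cauchy's integral
\[
\binom\alpha z=\frac1{2\pi}\int_{-\pi}^\pi\bigl(2\cos(t/2)\bigr)^\alpha e^{it(z-\alpha/2)}dt
\]
and Parseval's identity give $\sum_{k\in\ZZ}\beta_k^2=\binom{2\alpha}\alpha$. Hence
\begin{equation}\label{cycle}
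t_++t_-=\frac{\alpha^3}{2a^2b^2\beta_0^2}\binom{2\alpha}\alpha=\frac{\mathrm B(a,b)^2}{\mathrm B(\alpha,\alpha)}.
\end{equation}
By Step 2 the first reversal after level $1$ is finite, so (ii) follows from the law of large numbers. By scaling, the direction of $G_{e^t}$ is stationary in $t$. Thus $\PP(G_h\text{ is upward})$ equals the asymptotic fraction of upward time, $t_+/(t_++t_-)$. This is (iii).

\smallskip
\emph{Step 4: proof of {\rm(iv)}.} The same time averaging shows that the probability in (iv) equals
\begin{equation}\label{pers}
\frac{\EE(\log R_+-\log x)^+}{t_++t_-}=\frac1{t_++t_-}\int_x^\infty\PP(R_+>r)\,\frac{dr}r .
\end{equation}
Put $c=M(\theta_+)/|\Delta'(\theta_+)|$. By (i) and Lemma \ref{zero}, $\EE R_+^\theta-c/(\theta_+-\theta)$ extends continuously to $\Re\theta=\theta_+$. The Wiener--Ikehara theorem \cite[Chapter V]{W} then gives $\EE[R_+^{\theta_++1};R_+\le r]\sim cr$. Integrating by parts, $\PP(R_+>r)\sim(c/\theta_+)\,r^{-\theta_+}$. It remains to insert this and \eqref{cycle} in \eqref{pers}.
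\end{proof}

\section{Proof of Lemma \ref{zero}}\label{last}
We use only Steps 1 and 2 above. Let $\zeta$ be the excess height $\zeta_+$ at level $1$, so that $\EE e^{-s\zeta}=v(s)/u(s)$. It is a.s.\ positive. It is unbounded, since by the proof of Proposition \ref{flow} it has a nontrivial compound Poisson summand. By \eqref{uv}, for each $\beta<\alpha\wedge1$ we have $1-v/u\le u-v\le C_\beta s^\beta$ on $(0,1]$. So $\zeta$ has moments of all positive orders $<\alpha\wedge1$.

Integrate $s(e^{-s}u^2)'=e^{-s}\bigl(-su^2+2b(u^2-uv)\bigr)$ against $s^{-\theta-1}ds$. By \eqref{mellin} and $uv=u^2\,\EE e^{-s\zeta}$,
\begin{equation}\label{bdry}
g_\theta'(1)=(\theta-2b)\,\Delta(\theta)+2b\,\EE g_\theta(1+\zeta),
\end{equation}
where the prime denotes the derivative in $y$. This holds for $\Re\theta<0$, and by analytic continuation for $\Re\theta<\alpha\wedge1$. Note that $\theta_+<a\le\alpha\wedge1$.

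Write $g=g_{\theta_+}$. For $0\le\theta<\theta_+$, the function $g_\theta(y)=\Delta(\theta)\,\EE R(y,1)^\theta$ is positive and nondecreasing in $y$. So $g$ is nonnegative and nondecreasing, with $g(1)=0$ and $g(y)\to\infty$. By \eqref{bdry}, $g'(1)=2b\,\EE g(1+\zeta)>0$. Hence $g>0$ on $(1,\infty)$. For $y>y_0>1$, Landau's theorem now extends the first identity in \eqref{pass} to a half--plane containing the line $\Re\theta=\theta_+$ in its interior.

Suppose that the lemma fails. If $\theta_*\ne\theta_+$ is a zero on this line, put $\psi=g_{\theta_*}$. If $\theta_+$ is a multiple zero, put $\psi=\partial_\theta g_\theta|_{\theta=\theta_+}$. In both cases $\psi(1)=0$, and \eqref{bdry} gives $\psi'(1)=2b\,\EE\psi(1+\zeta)$. The ratio $\chi=\psi/g$ thus satisfies
\begin{equation}\label{avg}
\lim_{y\downarrow1}\chi(y)=\frac{\psi'(1)}{g'(1)}=\frac{\EE[\chi(1+\zeta)\,g(1+\zeta)]}{\EE g(1+\zeta)} .
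\end{equation}
In words, its limit at $1$ is an average of its values on $(1,\infty)$. Let $R=R(y,y_0)$ with $y>y_0>1$.

In the case of a multiple zero, \eqref{pass} gives
\[
\chi(y)-\chi(y_0)=\EE[R^{\theta_+}\log R]\big/\EE R^{\theta_+}>0 .
\]
So $\chi$ is strictly increasing, which contradicts \eqref{avg}.

In the case of a second zero, \eqref{pass} gives $\chi(y)=\chi(y_0)\,\EE R^{\theta_*}/\EE R^{\theta_+}$. Here $\chi(y_0)\neq0$, because $|\chi(y)|\to1$ as $y\to\infty$. The law of $R$ is not purely atomic. Indeed, with positive probability exactly one Poisson point precedes $R$. Then $R=(y+r\zeta)/y_0$, where $r$ is the level of that point, $r\zeta$ is its excess height, and $r$ has a density given $\zeta$. Therefore $|\EE R^{\theta_*}|<\EE R^{\theta_+}$. So $|\chi|$ is strictly decreasing, which again contradicts \eqref{avg}.\qed

\end{document}
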